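\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}

\begin{document}
\title[Unavoidable induced subgraphs: a short proof]{A short proof of the theorem on unavoidable induced subgraphs in large prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{prime} if it has no homogeneous set. Chudnovsky, Kim, Oum, and Seymour showed that, up to complementation, a large prime graph has a large induced subgraph from one of seven families. We give a short proof of their theorem. Starting from the whole graph minus one vertex, we repeatedly split the current set by a vertex outside it and keep the larger part. The splitting vertices form a tree. A long path in this tree is a chain, and a vertex with many children leads to the other six outcomes after one application of Ramsey's theorem. The resulting bound is doubly exponential, whereas the earlier bounds were at least triply exponential.
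\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our graphs are finite unless stated otherwise, and have no loops or parallel edges. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. The theorem reproved here is a relative of the following results, whose terminology is explained in the sources.
\begin{description}
\item[Ramsey~\cite{Ramsey}] \emph{A large graph has a large clique or a large independent set.}
\item[Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}] \emph{A large \textbf{twin-free} bipartite graph contains a large matching, co-matching, or half-graph.}
\item[Brignall, Huczynska, and Vatter~\cite{BHV}] \emph{A long \textbf{simple} permutation contains a long proper pin sequence or a long parallel or wedge alternation.}
\item[Pouzet and Zaguia~\cite{PZ}] \emph{An infinite \textbf{prime} graph with no infinite clique contains one of four specified infinite prime graphs.}
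\end{description}
Of these, we use only Ramsey's theorem, in the following form. For all $c$ and $k$ there is a least integer $R_c(k)$ such that, whenever the pairs of a set of that size are colored with $c$ colors, some $k$-element subset has all its pairs of one color.

Let $X$ be a set of vertices of $G$. A vertex $v\notin X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise. It \emph{separates} $X$ from another set $Y$ if it is complete to one of the two sets and anticomplete to the other. We call $X$ \emph{homogeneous} if $2\le\abs{X}<\abs{V(G)}$ and no vertex is mixed on $X$, and we call $G$ \emph{prime} if no set is homogeneous.

The following graphs are built on two disjoint sets $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$.
\begin{itemize}
\item Let $a_ib_j$ be an edge exactly when $i=j$. If $A$ and $B$ are cliques, we have the line graph $L(K_{2,n})$. If one is a clique and the other is independent, we have the \emph{thin spider} with $n$ legs. If both are independent, then adding a vertex that separates $A$ from $B$ gives $K_{1,n}^{(1)}$, the $1$-subdivision of $K_{1,n}$.
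\item Let $a_ib_j$ be an edge exactly when $i\ge j$, and let $A$ be independent. We have the \emph{half-graph} $H_n$ of height $n$ if $B$ is independent, and the \emph{half split graph} $H'_n$ if $B$ is a clique.
\item Adding to $H'_n$ a vertex with neighborhood $A$ gives $H'_{n,I}$. Adding instead a vertex with neighborhood $\{a_n\}$ gives $H^*_n$.
\end{itemize}

A \emph{chain} of \emph{length} $t\ge2$ is a sequence $v_0,v_1,\ldots,v_t$ of distinct vertices in which $v_i$ separates $\{v_{i-1}\}$ from $\{v_0,\ldots,v_{i-2}\}$ for $2\le i\le t$. Taking the complement of $G$ changes neither its chains nor its homogeneous sets. Initial segments of chains are chains, so a graph with no chain of length $n+1$ has no longer chain either.

We prove the following theorem, with $N\le 2^{2^{200n^3}}$.

\begin{THM}[Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}]\label{thm:main}
Given $n\ge3$, there is an integer $N$ with the following property. If $G$ is a prime graph and $\abs{V(G)}\ge N$, then $G$ or $\overline G$ contains
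\begin{enumerate}
\item $K_{1,n}^{(1)}$,
\item $L(K_{2,n})$,
\item the thin spider with $n$ legs,
\item $H_n$,
\item $H'_{n,I}$,
\item $H^*_n$, or
\item a prime graph induced by a chain of length $n$.
\end{enumerate}
\end{THM}

The proof in~\cite{CKOS} applies Ramsey's theorem to find a large independent set, and applies it again to reach either an outcome, a half split graph, or an induced matching. The matching is the hardest case. It is treated by an induction on the lengths of many chains at once, with a ten-color Ramsey argument at every step \cite[Proposition~4.1]{CKOS}. Malliaris and Terry~\cite{MT} improved the bound by using ideas from stability theory, while retaining this proposition and the other main steps. They also gave an infinitary proof, which yields no explicit bound.

In our proof the matching case disappears, and so does the search for an independent set. We find the sets $A$ and $B$ \emph{together with} a vertex separating them, so an induced matching is already part of a subdivided star. The construction that does this also supplies all the chains we need.

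Several ingredients are borrowed. Splitting a set by an outside vertex is the basic step of partition refinement in modular decomposition algorithms; see Habib and Paul~\cite{HP}. Repeatedly keeping the larger part is used, inside an independent set, in \cite[Proposition~3.1]{CKOS}. The alternative between one long sequence and many sequences converging at a point appears for permutations in~\cite{BHV}. Propositions~\ref{prop:prime} and~\ref{prop:half} below are shortened versions of arguments in~\cite{CKOS}. The new step is to run the halving on the whole graph and to record which splitting vertex discards which.

\section{Chains}\label{sec:chain}

We begin with the construction. Let $G$ be a prime graph with at least three vertices, fix a vertex $r$, and put $X_0=V(G)\setminus\{r\}$. For $i=1,2,\ldots$, do the following as long as $\abs{X_{i-1}}\ge2$. Since $X_{i-1}$ is not homogeneous, we can choose a vertex $p_i\notin X_{i-1}$ mixed on it. The neighbors and the non-neighbors of $p_i$ divide $X_{i-1}$ into two non-empty parts. Keep either one of them as $X_i$, and discard the other, $Y_i$. Thus
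\[
 p_i\text{ separates }X_i\text{ from }Y_i .
\]
The process stops with $X_s=\{x\}$ for some $s$ and $x$. We call it a \emph{sieve} with \emph{root} $r$, \emph{pivots} $p_1,\ldots,p_s$, and \emph{survivor} $x$.

Necessarily $p_1=r$. The pivots are distinct, because $p_i$ is not mixed on $X_i$, while every later pivot is mixed on a subset of $X_i$. The sets $Y_1,\ldots,Y_s$ partition $V(G)\setminus\{r,x\}$, and we declare $p_i$ to be the \emph{parent} of each vertex in $Y_i$. For $j\ge2$, the pivot $p_j$ lies in $X_0\setminus X_{j-1}=Y_1\cup\cdots\cup Y_{j-1}$, so its parent is an earlier pivot. Hence the parent relation defines a tree on $V(G)\setminus\{x\}$ with root $r$, and the pivots form a subtree. (This tree need not be a subgraph of $G$.)

\begin{PROP}\label{prop:sieve}
Consider a sieve with root $r$ and survivor $x$. If $v_1,\ldots,v_t$ is the path in its tree from a vertex $v_1\ne r$ to $v_t=r$, then $x,v_1,\ldots,v_t$ is a chain.
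\end{PROP}
\begin{proof}
Let $2\le j\le t$, and write $v_j=p_i$. Then $v_{j-1}\in Y_i$. Each of $v_1,\ldots,v_{j-2}$ has its parent among $v_2,\ldots,v_{j-1}$, and these are pivots later than $p_i$. So $v_1,\ldots,v_{j-2}$ were discarded after step $i$, and they belong to $X_i$, as does $x$. Therefore $v_j$ separates $\{v_{j-1}\}$ from $\{x,v_1,\ldots,v_{j-2}\}$.
\end{proof}

As a by-product we recover the case of \cite[Proposition~2.1]{CKOS} that we need.

\begin{COR}\label{cor:reach}
For any three distinct vertices $x,y,r$ of a prime graph, there is a chain that begins with $x,y$ and ends with $r$.
\end{COR}
\begin{proof}
Run a sieve with root $r$, always keeping the part that includes $x$, and apply Proposition~\ref{prop:sieve} with $v_1=y$.
\end{proof}

Outcome~(7) asks for a chain that induces a prime graph. As in \cite[Corollary~2.3]{CKOS}, this costs one vertex.

\begin{PROP}\label{prop:prime}
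Let $n\ge3$. A graph with a chain of length $n+1$ has a chain of length $n$ that induces a prime graph.
\end{PROP}
\begin{proof}
Let $w,v_0,v_1,\ldots,v_n$ be a chain. After complementing if necessary, $v_{n-1}$ is the only neighbor of $v_n$ in it. The first two vertices of a chain can be interchanged, and $v_1$ is adjacent to one of them, so we may assume that $v_0v_1$ is an edge. Now $v_0,\ldots,v_n$ is a chain of length $n$. Suppose that the graph it induces has a homogeneous set $X$.

If $v_i,v_j\in X$ with $i<j<n$, then $v_{j+1}\in X$, since $v_{j+1}$ is adjacent to exactly one of them. Consequently $v_n\in X$, and $v_0,v_1$ are not both in $X$. From $v_n\in X$ we see that
\begin{equation}\label{eq:anti}
\text{every $v_i\notin X$ with $i\neq n-1$ is anticomplete to $X$.}
\end{equation}
As $v_0v_1$ is an edge and $n-1\ge2$, it follows that neither $v_0$ nor $v_1$ is in $X$. So the first vertex $v_k$ in $X$ satisfies $2\le k\le n-1$. But $v_k$ is adjacent to $v_0$ or to $v_{k-1}$, contrary to~\eqref{eq:anti}.
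\end{proof}

\section{Prime graphs containing no long chain}\label{sec:nochain}

Without long chains, the tree of a sieve is shallow. If we make the sieve last long, then some pivot has many pivots as children, and this is the separating vertex promised in the introduction.

\begin{PROP}\label{prop:pairs}
Let $n,K\ge2$, and let $G$ be a prime graph with at least $2^{K^n}$ vertices and no chain of length $n+1$. Then $G$ has distinct vertices $z,a_1,\ldots,a_K,b_1,\ldots,b_K$ such that
\begin{enumerate}
\item[(i)] $z$ separates $\{a_1,\ldots,a_K\}$ from $\{b_1,\ldots,b_K\}$, and
\item[(ii)] $b_i$ is adjacent to exactly one of $a_i$ and $a_j$ whenever $i<j$.
\end{enumerate}
\end{PROP}
\begin{proof}
Run a sieve with any root, always keeping a largest part. If there are $s$ pivots, then $2^s\ge\abs{X_0}\ge2^{K^n}-1$, so $s\ge K^n$. By Proposition~\ref{prop:sieve}, the subtree of pivots has depth at most $n-1$. Since
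\[
1+(K-1)+\cdots+(K-1)^{n-1}<K^n,
\]
some pivot $z=p_h$ has $K$ children $p_{h_1},\ldots,p_{h_K}$ in this subtree, where $h<h_1<\cdots<h_K$.

Put $b_i=p_{h_i}$ and choose $a_i\in Y_{h_i}$. Every $b_i$ lies in $Y_h$ and every $a_i$ lies in $X_h$, which gives~(i). For $i<j$ we have $a_i\in Y_{h_i}$ and $a_j\in X_{h_i}$, which gives~(ii). The $a_i$ are distinct and so are the $b_i$, and the sets $\{z\}$, $X_h$, $Y_h$ are pairwise disjoint.
\end{proof}

\section{Making use of a half split graph}\label{sec:half}

Applying Ramsey's theorem to these vertices will give an outcome directly, unless it gives a half split graph. For that case we follow \cite[Proposition~5.1]{CKOS}, with a more economical use of the pigeonhole principle.

\begin{PROP}\label{prop:half}
Let $n\ge3$ and $m=3n^2$. If a prime graph $G$ contains $H'_m$ and has no chain of length $n+1$, then $G$ contains $H'_{n,I}$, $H^*_n$, or $\overline{H^*_n}$.
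\end{PROP}
\begin{proof}
Label the copy of $H'_m$ as in the introduction. By Corollary~\ref{cor:reach} there is a chain $u_0,\ldots,u_t$ with $u_0=a_m$, $u_1=b_m$, and $u_t=b_1$; here $t\le n$. Let $J$ be the set of indices $i$ for which neither $a_i$ nor $b_i$ is on this chain. Then $m\notin J$ and $\abs{J}\ge m-n>3(n-1)^2$.

For $i\in J$, call a vertex of the chain \emph{normal} at $i$ if it is adjacent to $b_i$ and not to $a_i$. Both $u_0$ and $u_1$ are normal at $i$, and $u_t$ is not. Label $i$ by the least $k$ for which $u_k$ is not normal at $i$, together with the adjacencies of $u_k$ to $a_i$ and $b_i$. There are at most $3(n-1)$ labels, so some $n$ indices have the same label. Let $k$ be as in this label, and put $u=u_k$. Renumber the $n$ indices as $1,\ldots,n$ in increasing order, and let $A=\{a_1,\ldots,a_n\}$ and $B=\{b_1,\ldots,b_n\}$.

The vertices $u_0$ and $u_{k-1}$ are complete to $B$ and anticomplete to $A$. One of them, say $p$, is adjacent to $u$, and the other, say $q$, is not. The label leaves three possibilities.
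\begin{itemize}
\item If $u$ is complete to $A$ and anticomplete to $B$, then $A\cup B\cup\{u\}$ induces $H'_{n,I}$.
\item If $u$ is anticomplete to $A\cup B$, then the independent set $a_1,\ldots,a_{n-1},p$, the clique $b_1,\ldots,b_n$, and $u$ form $H^*_n$.
\item If $u$ is complete to $A\cup B$, then in $\overline G$ the independent set $b_2,\ldots,b_n,q$, the clique $a_1,\ldots,a_n$, and $u$ form $H^*_n$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

All that is left is the one application of Ramsey's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=3n^2$, $K=R_{16}(m+1)$, and $N=2^{K^n}$, and let $G$ be prime with $\abs{V(G)}\ge N$. If $G$ has a chain of length $n+1$, then Proposition~\ref{prop:prime} gives outcome~(7). Otherwise, take $z$ and the vertices $a_i,b_i$ from Proposition~\ref{prop:pairs}.

Color each pair $i<j$ according to which of $a_ia_j$, $b_ib_j$, $a_ib_j$, $a_jb_i$ are edges. There are $16$ colors, so we may keep $m+1$ indices whose pairs all have one color, and renumber them as $1,\ldots,m+1$ in increasing order. Our assumptions and the desired conclusion are invariant under complementation, so we may assume that $a_jb_i$ is a non-edge for all $i<j$. By~(ii) with $j=m+1$, the pair $a_ib_i$ is then an edge for all $i\le m$.

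Let $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,\ldots,b_m\}$. Each of them is a clique or is independent, and $z$ separates them. The edges between them are the pairs $a_ib_j$ with $i=j$, or else the pairs with $i\le j$. In each of the six cases, $A\cup B\cup\{z\}$ contains the graph shown below.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 &\text{no clique}&\text{one clique}&\text{two cliques}\\ \hline
i=j& K_{1,m}^{(1)}&\text{thin spider with $m$ legs}&L(K_{2,m})\\
i\le j& H_m&H'_m&\overline{H_{m-1}}
\end{array}
\]
For $H_m$ and $H'_m$, reverse the order of the indices if $A$ is independent, and interchange $A$ and $B$ otherwise. For $\overline{H_{m-1}}$, delete $a_1$ and $b_m$.

If we obtain $H'_m$, then Proposition~\ref{prop:half} gives outcome~(5) or~(6). Every other entry gives one of the outcomes (1)--(4), because $m-1\ge n$.
\end{proof}

The standard estimate $R_c(k)\le c^{ck}$ gives $K\le2^{192n^2+64}$, and hence $N\le2^{2^{200n^3}}$ for $n\ge3$. For comparison, the values of $N$ in~\cite{CKOS} and in the arXiv version of~\cite{MT} are both at least $2^{R_2(g)}$ with $g\ge4^{n-2}$, and so are at least triply exponential in $n$.

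\end{document}
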